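\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\begin{center}
{\large\bf Deformed Higher Spin Algebras in All Dimensions,\\ their Defining Relations, Ideals and Invariant Forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $AdS_{(d+1)}/CFT_d$ higher spin algebra of a massless conformal field of spin $s$ is the image of the enveloping algebra of $SO(d,2)$ on a deformed minimal unitary representation. We present these algebras by generators and relations for all $d\geq3$ and all allowed spins, and give their product rule and invariant bilinear form in closed form. In odd dimensions the deformed Joseph ideal is generated by one symmetric quadratic tensor. In even dimensions it is generated by this tensor, a self-duality relation of degree $d/2$ and, for $d\geq6$, a relation of degree $4s+2$ that cannot be traded for relations of lower degree. These results follow from a solution of the one-parameter family of algebras introduced by Boulanger and Skvortsov. For even $d$ the family is flat, and we find all its parity invariant ideals. For odd $d$ it vanishes except at $(d+3)/2$ values of the parameter, where it is simple.
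\end{abstract}

\section{Introduction}

The bosonic higher spin algebra in $AdS_{(d+1)}$ is the quotient of the enveloping algebra of $SO(d,2)$ by the Joseph ideal, which annihilates the minimal unitary representation (minrep) \cite{G89,Eastwood}. This algebra is known very explicitly. The Joseph ideal is generated by quadratic elements, and the quotient consists of traceless two-row rectangular tensors. Its trace and structure constants have been computed \cite{IS,JM}; see also the recent product formula of \cite{Povarnin}.

The quasiconformal construction attaches a deformation of the minrep to every massless conformal field. This was carried out for all $d$ by Fernando and G\"unaydin \cite{FG} and is reviewed by G\"unaydin in \cite{G}. The spin $s$ of the field is $0$ or $\frac12$ for odd $d$, and any element of $\frac12\mathbb Z_{\geq0}$ for even $d$.\footnote{The Dynkin label called $s$ in \cite{G} is our $2s$.} The deformed higher spin algebra is defined there as the enveloping algebra of the deformed minrep, and the annihilator of that representation is called the deformed Joseph ideal. These papers find the quadratic identities that survive the deformation. For general $d$ they do not give a generating set of the ideal, the product, or the invariant bilinear form, which normalizes the gauge fields in a cubic action.

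Oscillator realizations of the algebras were given by Vasiliev for $s=\frac12$ \cite{Vasiliev} and by Bekaert and Grigoriev for integer $s$ \cite{BG,Bekaert}. The Young diagrams that we find are essentially those of these constructions, and we do not claim that list as new. For $d=4$ the relations and the trace are known through $\mathfrak{so}(6)\cong\mathfrak{sl}(4)$ \cite{GG,JM}. For $d=6$ triality relates the algebras to the partially massless ones of \cite{JM2}. Neither accident is available in other dimensions.

All deformed minreps obey the quadratic relation that removes the symmetric traceless tensor of rank two. Boulanger and Skvortsov imposed this relation alone, fixed the Casimir, and so defined a one-parameter family of algebras in any dimension \cite{BS}. The same relation is the condition for a linear evaluation of the orthogonal Yangian \cite{IKK}, and the highest weights compatible with it were studied in \cite{KK}. For even $d$ it also holds on scalar generalized Verma modules, whose annihilators are the subject of \cite{OO}. To our knowledge the structure of the family itself has not been determined.

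In this paper we solve this family for all $d\geq3$ and derive the deformed higher spin algebras from it. The results are the following.
\begin{enumerate}
\item The product of a generator with an arbitrary element is given by (\ref{product}). The invariant form on every mixed-symmetry component is the product over boxes (\ref{norm}).
\item For odd $d$ the algebra is zero except at $(d+3)/2$ values of the parameter, and at those values it is simple. For even $d$ its decomposition is independent of the parameter, and its parity invariant ideals are read off from the zeros of (\ref{norm}).
\item The deformed Joseph ideal of every massless conformal field is given by explicit generators. For even $d\geq6$ and $s>0$ it is not generated in degree less than $4s+2$. In particular the quadratic identities of \cite{FG,G} do not define the deformed algebra in these dimensions.
\item For $d\geq5$ the correspondence between deformed algebras and massless conformal fields has a converse that does not assume unitarity.
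\end{enumerate}
We do not treat supersymmetric extensions.

The main tool is the anticommutator with the matrix of generators, whose square turns out to be a polynomial in Casimir operators. The use of Casimir differences on a tensor product with the vector representation goes back to characteristic identities \cite{BrG} and to the spectrum generating method of \cite{BOO}. Products similar to (\ref{norm}) occur in the spectrum of the Berezin transform on compact Hermitian symmetric spaces \cite{Zhang}.

Below we first decompose the quadratic quotients into traceless tensors and compute a classical multiplication coefficient. We then derive the product rule and the invariant form, and determine the algebras and their ideals in odd and even dimensions. The last section applies these results to the deformed minreps.

\section{Quadratic quotients of the enveloping algebra of $SO(d,2)$}
\label{sec:quot}

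We work over $\mathbb C$ and put
\[
n=d+2\geq5,\qquad \kappa=d/2,\qquad m=\lfloor n/2\rfloor,\qquad V=\mathbb C^n .
\]
In an orthonormal basis the generators $F_{AB}=-F_{BA}$ of $\g=\mathfrak{so}(n)$ satisfy
\begin{equation}
[F_{AB},F_{CD}]=\delta_{BC}F_{AD}-\delta_{AC}F_{BD}-\delta_{BD}F_{AC}+\delta_{AD}F_{BC}.
\end{equation}
They are the generators $-iM_{AB}$ of \cite{G}, with the signs of the metric absorbed. Repeated capital indices are summed. Since $[F_{AC},F_{CB}]=d\,F_{AB}$, for $\nu\in\mathbb C$ we have the symmetric tensor
\begin{equation}
Q_{AB}=\tfrac12\{F_{AC},F_{CB}\}-\nu\,\delta_{AB}=F_{AC}F_{CB}-\kappa F_{AB}-\nu\,\delta_{AB}. \label{Q}
\end{equation}
Let $\A=\A_\nu$ be the quotient of the enveloping algebra $\U$ by the two-sided ideal generated by the $Q_{AB}$. This is the family of \cite{BS}, parametrized so that the Casimir $\frac12F_{AB}F_{BA}$ equals $n\nu/2$.

The group $O(n)$ acts on $\A$ by automorphisms, and we call an ideal \emph{parity invariant} if it is stable under $O(n)$. For odd $n$ every ideal is parity invariant, because $-1$ acts trivially. The antiautomorphism $\sigma$ of $\U$ with $\sigma(F_{AB})=-F_{AB}$ fixes $Q_{AB}$ and so descends to $\A$.

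For a Young diagram $\lambda$ we write $\lambda_i$ for the row lengths, $\lambda'_j$ for the column heights and $h(\lambda)$ for the product of hook lengths. The content of the box in row $i$ and column $j$ is $j-i$. Let $S_\lambda$ be the $GL(n)$ module of tensors of symmetry $\lambda$, and $[\lambda]$ its traceless part. We use the following classical facts \cite{Weyl,EK,Wenzl}.
\begin{itemize}
\item[(a)] The module $[\lambda]$ is nonzero exactly when $\lambda'_1+\lambda'_2\leq n$. We then call $\lambda$ \emph{allowed}. These $O(n)$ modules are irreducible, self-dual and pairwise inequivalent.
\item[(b)] The product $V\otimes[\lambda]$ contains once each allowed diagram that differs from $\lambda$ by one box, and nothing else.
\item[(c)] The Casimir on $[\lambda]$ is the sum over the boxes of $n-1+2\cdot\text{content}$.
\item[(d)] For fixed $\lambda$, the number $w(\lambda)=h(\lambda)\dim[\lambda]$ is given by one polynomial in $n$, for all $n$ such that $\lambda$ is allowed.
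\item[(e)] Under $\g$ the module $[\lambda]$ is equivalent to its \emph{associate}, in which $\lambda'_1$ is replaced by $n-\lambda'_1$. It is irreducible unless $\lambda'_1=n/2$, when it splits into two inequivalent chiral halves. There are no other equivalences.
\end{itemize}

For a diagram $\mu$ let $\hat\mu=(\mu_1,\mu_1,\mu_2,\mu_2,\dots)$. We call $\mu$ \emph{admissible} if $\hat\mu$ is allowed, that is, if
\begin{equation}
\mu'_1+\mu'_2\leq m .
\end{equation}
To a box $\beta=(i,j)$ of $\mu$ we attach the numbers
\begin{equation}
c(\beta)=j-2i+1,\qquad \Phi(\beta)=4\nu-c(\beta)\bigl(c(\beta)+d\bigr). \label{Phi}
\end{equation}
The box $\beta$ corresponds to a vertical pair of boxes of $\hat\mu$, with contents $c(\beta)$ and $c(\beta)-1$. If $\nu=t(t+\kappa)$, then $\Phi=(2t-c)(2t+d+c)$. A box with $\Phi(\beta)=0$ will be called a \emph{zero}.

Let $\mathcal P$ be the ring of polynomials in commuting variables $X_{AB}=-X_{BA}$. We normalize the derivatives by $\partial_{AB}X_{CD}=\delta_{AC}\delta_{BD}-\delta_{AD}\delta_{BC}$. The symmetric form $\langle P,P'\rangle=P(\partial)P'|_{X=0}$ is positive on real polynomials. Littlewood's formula gives $\mathcal P=\bigoplus_\mu S_{\hat\mu}$ under $GL(n)$, with $S_{\hat\mu}$ in degree $|\mu|$ \cite{Macdonald}. Let $p_\mu$ be the projection onto $S_{\hat\mu}$.

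The polynomials with traceless coefficients are those killed by all $\partial_{AC}\partial_{CB}$. They form the space
\begin{equation}
\mathcal H=\bigoplus_{\mu\ \text{admissible}}\mathcal H_\mu,\qquad \mathcal H_\mu\cong[\hat\mu].
\end{equation}
This space is stable under $\partial_{AB}$. It is the orthogonal complement of the ideal generated by the $X_{AC}X_{CB}$, and we write $\pi$ for the orthogonal projection onto it.

Let $q:\mathcal P\to\A$ be symmetrization, and put $\A^\mu=q(\mathcal H_\mu)$. For $P$ of degree $k$, relation (\ref{Q}) shows that $q(P)-q(\pi P)$ has degree less than $k$. By induction the elements of degree at most $k$ are spanned by the $\A^\mu$ with $|\mu|\leq k$. Hence
\begin{equation}
\A=\bigoplus_{\mu\ \text{admissible}}\A^\mu,\qquad \A^\mu\cong[\hat\mu]\ \text{ or }\ \A^\mu=0,\qquad \sigma|_{\A^\mu}=(-1)^{|\mu|}. \label{decomp}
\end{equation}
By (a), every parity invariant ideal is a sum of some of the $\A^\mu$.

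\section{Multiplication of traceless tensors by the generators}
\label{sec:class}

We regard elements of $V\otimes\mathcal H$ as column vectors $(P_A)$ and consider the mutually adjoint $O(n)$ maps
\begin{equation}
(TP)_A=\pi(X_{AB}P_B),\qquad (T^*P)_A=-\partial_{AB}P_B .
\end{equation}
By (b), each constituent $[\rho]$ of $V\otimes\mathcal H$ has exactly one column of odd height. Removing or adding a box in that column gives diagrams $\hat\mu$ and $\hat\mu^+$, where $\mu^+=\mu+\beta$. These are the only diagrams with even columns that are adjacent to $\rho$. So $[\rho]$ occurs in $V\otimes\mathcal H$ only as
\begin{equation}
E\subset V\otimes\mathcal H_\mu,\qquad E^+\subset V\otimes\mathcal H_{\mu^+},
\end{equation}
with $E^+=0$ if $\mu^+$ is not admissible. Since $T$ raises the degree, $TE\subset E^+$, $TE^+=0$ and $T^*E=0$.

Suppose that $\mu^+$ is admissible. Then $T^*T$ is a scalar $u$ on $E$, which we now compute. The operator $X_{AB}\,p_\mu\,\partial_{AB}$ commutes with $GL(n)$, so it is a scalar $\theta$ on $S_{\hat\mu^+}$. The only common constituent of $V\otimes\mathcal H_\mu$ and $V\otimes\mathcal H_{\mu^+}$ is $[\rho]$. Taking the trace of $Tp_\mu T^*$ over $V\otimes\mathcal H_{\mu^+}$ therefore gives
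\begin{equation}
u\,\dim[\rho]=\theta\,\dim[\hat\mu^+]. \label{tr1}
\end{equation}

To find $\theta$ we repeat the computation without the projection $\pi$. This gives a $GL(n)$ map $\tilde T:V\otimes\mathcal P\to V^*\otimes\mathcal P$, and $\tilde T\tilde T^*$ is the matrix of $\mathfrak{gl}(n)$ generators $X_{AC}\partial_{BC}$. Its eigenvalue on $S_\rho\subset V^*\otimes S_{\hat\mu^+}$ is half the sum of the $\mathfrak{gl}(n)$ Casimirs of $V^*$ and $S_{\hat\mu^+}$, minus half that of $S_\rho$. The Casimir of $S_\lambda$ is the sum over the boxes of $n+2\cdot\text{content}$, so the eigenvalue is $n+c(\beta)-1$.

The only common constituent of $V\otimes S_{\hat\mu}$ and $V^*\otimes S_{\hat\mu^+}$ is $S_\rho$, and it occurs nowhere else in $V\otimes\mathcal P$. Hence
\[
(n+c(\beta)-1)\dim S_\rho=\theta\,\dim S_{\hat\mu^+}.
\]
The hook content formula gives $\theta=h(\hat\mu^+)/h(\rho)$, and (\ref{tr1}) becomes
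\begin{equation}
u=\frac{w(\hat\mu^+)}{w(\rho)}>0 . \label{u}
\end{equation}
In particular $TE=E^+$.

By (d) we may evaluate this ratio as a rational function of $n$, with $n$ large. For diagrams with at most $r$ rows put $l_a=\lambda_a+n/2-a$. Weyl's dimension formula then reads, up to a factor independent of $\lambda$,
\[
w(\lambda)\propto\prod_{a\leq r}l_a\,(\lambda_a+n-r-a-1)!\prod_{a<b\leq r}(l_a+l_b).
\]
Take $r=2p$, where $\mu^+$ has at most $p$ rows, and let $\beta=(i,j)$. Passing from $\rho$ to $\hat\mu^+$ raises $l_{2i}$ by one, and we obtain
\[
u=\frac{2j+n-4i+1}{2j+n-4i-2}\,(j+n-2p-2i-1)\prod_{\substack{a\leq p\\ a\neq i}}\frac{j+\mu_a+n-2i-2a+1}{j+\mu_a+n-2i-2a-1}.
\]
This says that $u=D_{\mu^+}/D_\mu$, where $D_\emptyset=1$ and
\begin{equation}
D_\mu=\prod_{i=1}^p\frac{(\frac{n+3}2-2i)_{\mu_i}\,(n-2p-2i)_{\mu_i}}{(\frac n2-2i)_{\mu_i}}
\prod_{1\leq i<a\leq p}\frac{(n+2-2i-2a)_{\mu_i+\mu_a}}{(n-2i-2a)_{\mu_i+\mu_a}}. \label{D}
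\end{equation}
Here $(z)_k=z(z+1)\cdots(z+k-1)$, and $p$ is any integer not less than the number of rows of $\mu$. Common factors are to be cancelled before the value of $n$ is substituted. By (\ref{u}), $D_\mu$ is finite and positive for every admissible $\mu$.

\section{Product rule and invariant bilinear form}
\label{sec:prod}

On $V\otimes\A$ the matrix of generators can act from the left or from the right:
\[
(\mathsf Lf)_A=F_{AB}f_B,\qquad (\mathsf Rf)_A=f_BF_{BA}.
\]
By (\ref{Q}), both $(\mathsf L-\kappa/2)^2$ and $(\mathsf R-\kappa/2)^2$ equal $\nu+\kappa^2/4$. The sum $\Omega=\mathsf L+\mathsf R$ and the difference $Z=\mathsf L-\mathsf R$ are
\[
(\Omega f)_A=[F_{AB},f_B],\qquad (Zf)_A=\{F_{AB},f_B\}.
\]
Adding the squares of $\Omega-\kappa$ and $Z$ cancels the mixed terms, so that
\begin{equation}
Z^2=4\nu-\Omega(\Omega-d). \label{Z2}
\end{equation}

On a constituent $[\rho]$ of $V\otimes[\lambda]$, the operator $2\Omega$ is the sum of the Casimirs of $V$ and $[\lambda]$ minus that of $[\rho]$. By (c), $\Omega=-c(\beta)$ on $q(E)$ and $\Omega=d+c(\beta)$ on $q(E^+)$. In both cases (\ref{Z2}) gives $Z^2=\Phi(\beta)$.

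The operator $Z$ commutes with $O(n)$ and anticommutes with $\sigma$. By (\ref{decomp}) it therefore maps $q(E)$ into $q(E^+)$, and $q(E^+)$ into $q(E)$. For $P\in E$, the difference $Zq(P)-2q(TP)$ lies in $V\otimes\A^{\mu^+}$ and has degree at most $|\mu|$, so it vanishes. Thus
\begin{equation}
Z\,q(P)=2\,q(TP),\qquad Z\,q(TP)=\tfrac12\,\Phi(\beta)\,q(P)\qquad (P\in E). \label{key}
\end{equation}
These equations hold whenever $\rho$ is allowed, even if $\mu^+$ is not admissible.

If $\mu^+$ is admissible, the second equation says that $Zq=(\Phi(\beta)/2u)\,qT^*$ on $E^+$. We apply this and the first equation to a column vector with a single nonzero entry. {\it For $P\in\mathcal H_\mu$ the product in $\A_\nu$ is}
\begin{equation}
\begin{split}
F_{AB}\,q(P)={}&q\bigl(\pi(X_{AB}P)\bigr)+\tfrac12[F_{AB},q(P)]\\
&-\sum_{\beta}\frac{\Phi(\beta)\,D_{\mu-\beta}}{4D_\mu}\;q\bigl(p_{\mu-\beta}\,\partial_{AB}P\bigr),
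\end{split}\label{product}
\end{equation}
{\it where $\beta$ runs over the removable boxes of $\mu$.} The commutator is just the rotation of the tensor $P$. Since the $F_{AB}$ generate $\A$, this rule determines all products.

Suppose that $\A\neq0$, and let $\tau:\A\to\A^\emptyset=\mathbb C$ be the projection. It kills all commutators with $F_{AB}$, so it is a trace. By (a), distinct components are orthogonal for the form $\tau(ff')$, and
\[
\tau\bigl(q(P)q(P')\bigr)=N_\mu\langle P,P'\rangle\qquad (P,P'\in\mathcal H_\mu)
\]
for some numbers $N_\mu$ with $N_\emptyset=1$. Cyclicity of $\tau$ makes $Z$ antisymmetric for the form $\tau(f_Af'_A)$. Pairing $Zq(P)$ with $Zq(P')$ for $P,P'\in E$ and using (\ref{key}) gives $4uN_{\mu^+}=-\Phi(\beta)N_\mu$. {\it Hence the invariant form on every admissible component is given by}
\begin{equation}
N_\mu=\frac1{D_\mu}\prod_{\beta\in\mu}\left(\frac{c(\beta)\bigl(c(\beta)+d\bigr)}4-\nu\right). \label{norm}
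\end{equation}

\section{Highest weight modules of the quadratic quotients}
\label{sec:hw}

To show that $\A_\nu\neq0$ we need representations. Let $L(\lambda)$ be the irreducible module with highest weight $\lambda=(\lambda_1,\dots,\lambda_m)$ and highest weight vector $v$. We use the following standard criterion. If $W\subset\U$ is a finite dimensional subspace stable under $\operatorname{ad}\g$, and its elements of weight zero kill $v$, then $W$ annihilates $L(\lambda)$. Indeed, $W L(\lambda)=\U(\mathfrak n^-)Wv$ is a submodule with no vector of weight $\lambda$.

Choose a null basis with $(e_i,e_{j'})=\delta_{ij}$, where $j'=n+1-j$. In this basis the matrix of generators has entries $F_{ij}=E_{ij}-E_{j'i'}$. The elements of weight zero in the span of $Q$ are the diagonal entries $Q_{ii}=Q_{i'i'}$. Commuting the raising operators to the right gives $Q_{ii}v=(\gamma_i-\nu)v$, where
\[
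\gamma_i=\lambda_i\Bigl(\lambda_i+\frac n2-i\Bigr)+\sum_{j<i}\lambda_j,\qquad 1\leq i\leq\lceil n/2\rceil,
\]
and $\lambda_{m+1}=0$ for odd $n$. So $L(\lambda)$ is a module of $\A_\nu$ with $\nu=\lambda_1(\lambda_1+\kappa)$ provided that
\begin{equation}
\gamma_i-\gamma_{i+1}=(\lambda_i-\lambda_{i+1})(\lambda_i+\lambda_{i+1}+\kappa-i)=0,\qquad 1\leq i<\lceil n/2\rceil .
\end{equation}
These are the conditions of \cite{KK}. We need three families of solutions.

For even $d$ and any $t\in\mathbb C$ we have
\begin{equation}
\lambda=(t,\dots,t,\pm t),\qquad \nu=t(t+\kappa). \label{w1}
\end{equation}
For odd $d$ and $0\leq k\leq m$ we have
\begin{equation}
\lambda=(\underbrace{k-\kappa,\dots,k-\kappa}_{k},0,\dots,0),\qquad \nu=k(k-\kappa). \label{w2}
\end{equation}
Finally, the minrep and its deformations have lowest energy $E_0=s+\kappa-1$ \cite{FG,G}. They are the modules $\mathcal S_s^\epsilon=L(\lambda)$ with
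\begin{equation}
\lambda=(-E_0,s,\dots,s,\epsilon s),\qquad \nu=\nu_s=(s-1)(s+\kappa-1). \label{w3}
\end{equation}
The chirality is $\epsilon=\pm1$ for even $d$. For odd $d$ we have $\epsilon=1$ and $s\in\{0,\frac12\}$.

\section{Structure of the quadratic quotients and their ideals}
\label{sec:ideals}

Let $I$ be a parity invariant ideal of $\A$, possibly zero. Let $\Lambda$ be the set of admissible $\mu$ for which $\A^\mu\not\subset I$. The operator $Z$ preserves $V\otimes I$, so (\ref{key}) gives two rules.
\begin{itemize}
\item[(A)] If $\mu+\beta\in\Lambda$, then $\mu\in\Lambda$.
\item[(B)] If $\mu\in\Lambda$, the box $\beta$ can be added to $\mu$ and is not a zero, and the intermediate diagram $\rho$ is allowed, then $\mu+\beta\in\Lambda$.
\end{itemize}
For (A), suppose $\A^\mu\subset I$. Then $q(E^+)=Zq(E)\subset V\otimes I$ with $E^+\neq0$, and so $\A^{\mu+\beta}\subset I$. For (B), suppose $\mu+\beta\notin\Lambda$, which includes the case that it is not admissible. Then $\Phi(\beta)q(E)=Z^2q(E)\subset V\otimes I$ with $E\neq0$, and so $\A^\mu\subset I$.

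The parity of $d$ enters through the condition that $\rho$ be allowed.

\subsection{Quadratic quotients in odd dimensions}
\label{sec:odd}

Here $n=2m+1$. The first two columns of an allowed $\hat\mu$ hold at most $n-1$ boxes, so $\rho$ is always allowed. By (B), a diagram in $\Lambda$ can be stopped from growing only by a zero.

Assume $I\neq\A$, so that $\emptyset\in\Lambda$. Let $k\leq m$ be the largest integer with $(1^k)\in\Lambda$. Then $(k+1,1)$ is a zero, which means that $\nu=k(k-\kappa)$. For this $\nu$ the zeros are the boxes with $c=-2k$ or $c=2k-d$. They are
\[
(k+a,\,2a-1)\quad\text{and}\quad(m-k+a,\,2a),\qquad a=1,2,\dots
\]
No diagram in the set
\begin{equation}
\Lambda_k=\{\mu:\ \mu'_1\leq k,\ \ \mu'_2\leq m-k\} \label{Lk}
\end{equation}
contains a zero, so $\Lambda_k\subset\Lambda$ by (B).

Conversely, let $\mu\in\Lambda$. Rule (A) and the choice of $k$ give $\mu'_1\leq k$. If $\mu'_2>m-k$, then $\Lambda$ contains $(2^{m-k+1})$ by (A). By (B) we can extend the first column of this diagram to height $k$. The result is not admissible, which is a contradiction. Hence $\Lambda=\Lambda_k$.

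The values $k(k-\kappa)$ are distinct, because $\kappa$ is not an integer. So $k$ is fixed by $\nu$, and all proper ideals have the same $\Lambda$ as the zero ideal. The modules (\ref{w2}) show that every $k$ occurs. {\it For odd $d$, the algebra $\A_\nu$ is nonzero exactly when $\nu=k(k-\kappa)$ with $k=0,1,\dots,(d+1)/2$. It is then simple, it equals $\bigoplus_{\mu\in\Lambda_k}[\hat\mu]$, and the form (\ref{norm}) is nondegenerate on it.}

The extreme values $k=0$ and $k=m$ give $\mathbb C$ and the even Clifford algebra. In particular there is no continuous family of these algebras in odd dimensions.

\subsection{Quadratic quotients in even dimensions}
\label{sec:even}

Here $n=2m$, and $\A_\nu\neq0$ for every $\nu$ by (\ref{w1}). If $\nu=t(t+\kappa)$ with $2t\notin\mathbb Z$, there are no zeros. Rule (B) with $I=0$ then shows that every admissible $\mu$ occurs.

To reach the other values, treat $\nu$ as a central variable. The argument for (\ref{decomp}) shows that the multiplicity space of $[\hat\mu]$ in $\U[\nu]/(Q)$ is a cyclic $\mathbb C[\nu]$ module. Its fibre is nonzero at infinitely many points, so it is free, and all its fibres are nonzero. Thus $q:\mathcal H\to\A_\nu$ is bijective for every $\nu$.

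For a zero $\beta$, the product rule (\ref{product}) shows that
\begin{equation}
I_\beta=\bigoplus_{\mu\ni\beta}\A^\mu
\end{equation}
is a two-sided ideal. Now let $I$ be the ideal generated by one component $\A^\mu$. Let $\mu^0\subset\mu$ be the smallest diagram containing all the zeros that lie in $\mu$. If $\mu^0$ belonged to $\Lambda$, rule (B) would give $\mu\in\Lambda$, which is false. So $\mu^0\notin\Lambda$, and by (A) no diagram containing $\mu^0$ belongs to $\Lambda$. This gives
\begin{equation}
\A\,\A^\mu\,\A=\bigcap_{\beta\in\mu,\ \Phi(\beta)=0}I_\beta , \label{gen}
\end{equation}
where an empty intersection means $\A$.

{\it For even $d$ and every $\nu$, the algebra $\A_\nu$ contains each admissible $[\hat\mu]$ exactly once. Its parity invariant ideals are the sums of the ideals (\ref{gen}). The radical of the invariant form is the sum of all the $I_\beta$.}

\section{Deformed Joseph ideals and higher spin algebras of massless conformal fields}

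Throughout this section $\nu=\nu_s$. We write $hs^\epsilon_s$ for the image of $\U$ on $\mathcal S^\epsilon_s$, and $hs_s$ for its image on the sum of the chiralities. By (\ref{w3}) these algebras are quotients of $\A$.

\subsection{Deformed Joseph ideals in odd dimensions}

The values $\nu_0$ and $\nu_{1/2}$ correspond to $k=1$ and $k=m-1$ in section \ref{sec:odd}. There $\A$ is simple, so it acts faithfully on any nonzero module. {\it For odd $d$, the annihilators of the minrep and of its spinor deformation are generated by $Q_{AB}$ alone, with $\nu=\nu_0$ and $\nu=\nu_{1/2}$ respectively. The algebras $hs_0$ and $hs_{1/2}$ have the components $\Lambda_1$ and $\Lambda_{m-1}$ of (\ref{Lk}).}

Thus in odd dimensions the usual relation $F_{[AB}F_{CD]}=0$ of the Joseph ideal follows from $Q_{AB}=0$.

\subsection{Parity invariant algebras in even dimensions}
\label{sec:pinv}

Let $d$ be even and $s>0$. We have $\Phi=(2s-2-c)(2s-2+d+c)$. The first factor vanishes on the boxes
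\begin{equation}
(1,2s-1),\quad(2,2s+1),\quad(3,2s+3),\quad\dots \label{zeros}
\end{equation}
where the first box is absent for $s=\frac12$. A box $(i,j)$ of an admissible diagram has $i\leq m$ if $j=1$, and $2i\leq m$ if $j\geq2$. On such boxes the second factor vanishes only for $s=1$, at $(m,1)$. The only admissible diagram containing that box is $(1^m)$, and $\A^{(1^m)}$ is spanned by the Pfaffian of $F$.

Let $\omega\in\mathcal H_{(1^m)}$ be the Pfaffian, normalized to restrict to $h_1\cdots h_m$ on the Cartan subalgebra, where $h_i=F_{ii}$. Put $\Pf=q(\omega)$. This element is central and odd under reflections. By the Harish-Chandra isomorphism it acts on a highest weight module by
\begin{equation}
\Pf=\prod_{j=1}^m(\lambda_j+m-j). \label{Pf}
\end{equation}
For (\ref{w3}) the first factor is $1-s$. So $\Pf$ annihilates $\mathcal S_1^\pm$.

For $d\geq6$ there is a further relation. Let $f_1,\dots,f_4$ be linearly independent, mutually orthogonal null vectors. Put $F^{(ab)}=f_a^Af_b^BF_{AB}$ and
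\begin{equation}
Y(f)=F^{(12)}F^{(34)}-F^{(13)}F^{(24)}+F^{(14)}F^{(23)}. \label{Y}
\end{equation}
The six generators in this expression commute. The symbol of $Y(f)^k$ is a highest weight vector of $S_{(k,k,k,k)}$, and it is traceless. All choices of $f$ are related by $O(n)$, so the elements $Y(f)^k$ span $\A^{(k,k)}$.

We evaluate $Y$ in the quasiconformal realization \cite{FG,G}, of which we need only the following. The module $\mathcal S_s^\epsilon$ consists of functions of $x$ and of $d-2$ transverse coordinates, with oscillators $a_i,a_i^\dagger$. The functions take values in a representation of $\mathfrak{so}(d-2)$ of highest weight $(s,\dots,s,\pm s)$, with generators $S_{ij}$. The generators of grades $-2$ and $-1$ and the transverse rotations are
\begin{equation}
K_-=\tfrac12x^2,\qquad U_i=xa_i,\qquad U_i^\dagger=xa_i^\dagger,\qquad J_{ij}=i(a_i^\dagger a_j-a_j^\dagger a_i)+S_{ij}.
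\end{equation}
There is a null plane, with basis $f_1,f_2$, such that these are proportional to the bivectors $f_1\wedge f_2$, $f_1\wedge e_i$, $f_2\wedge e_i$ and $e_i\wedge e_j$. Here the $e_i$ are an orthonormal basis of the transverse space.

Choose $f_3$ and $f_4$ transverse. Then $Y(f)$ is a multiple of $x^2(S^{(34)}+B)$, where $B$ is a multiple of $f_3^if_4^j(a_i^\dagger a_j-a_j^\dagger a_i)$. The four-vector $f_1\wedge f_2\wedge f_3\wedge f_4$ is invariant under $f_1\wedge e_i$ and $f_2\wedge e_i$. Hence $Y(f)$ commutes with all $U_i$ and $U_i^\dagger$, which forces $B=0$. Therefore
\begin{equation}
Y(f)\propto x^2S^{(34)} .
\end{equation}
The operator $S^{(34)}$ is a root vector that raises two coordinates of a weight by one each. All coordinates of the spin weights lie between $-s$ and $s$, so $(S^{(34)})^{2s+1}=0$ for both chiralities.

Let $K$ be the kernel of $\A\to hs_s$. It is parity invariant, since a reflection exchanges $\mathcal S_s^+$ and $\mathcal S_s^-$. We have shown that it contains $\A^{(2s+1,2s+1)}$, and by (\ref{gen}) this component generates $I_{(2,2s+1)}$. For $d=4$ no admissible diagram contains the box $(2,2s+1)$, and this ideal is zero.

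Now let $\mu$ be admissible with $\mu_2\leq2s$, and exclude $\mu=(1^m)$ if $s=1$. The only zero that $\mu$ can contain is $(1,2s-1)$. If $\A^\mu\subset K$, then (\ref{gen}) gives $\A^{(k)}\subset K$ for large $k$. But $\A^{(k)}$ contains $K_-^k=(x^2/2)^k$, which does not act as zero. Hence
\begin{equation}
K=I_{(2,2s+1)}\quad(s\neq1),\qquad K=I_{(2,3)}+\mathbb C\Pf\quad(s=1). \label{K}
\end{equation}
The same argument applies to $s=0$ and $d\geq6$, and gives the Joseph ideal.

{\it For even $d$ and $s>0$, the algebra $hs_s$ contains once each admissible $[\hat\mu]$ with $\mu_2\leq2s$, except that the Pfaffian is absent for $s=1$. Its product and invariant form are (\ref{product}) and (\ref{norm}) with $\nu=\nu_s$. For $s=\frac12$ the form is nondegenerate. For $s\geq1$ its radical consists of the components with $\mu_1\geq2s-1$, and is the only nonzero proper parity invariant ideal.} The last two assertions follow from (\ref{gen}) and (\ref{zeros}).

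\subsection{Deformed Joseph ideals in even dimensions}

To separate the chiralities we need a self-duality relation. For $\xi\in\g$, let $\partial_\xi$ be the derivation of $\mathcal P=S(\g)$ with $\partial_\xi\eta=\frac12\tr\xi\eta$ for $\eta\in\g$. Define
\begin{equation}
\Sigma^\epsilon(\xi)=q(\partial_\xi\omega)+\epsilon\,(s)_{m-2}\,\xi . \label{Sigma}
\end{equation}
The first term is the contraction of $\xi$ and $m-1=d/2$ generators with the Levi-Civita tensor. We use the same symbols for the symmetrized elements of $\U$.

The element $q(\partial_{h_i}\omega)$ is the Pfaffian of the subalgebra $\mathfrak{so}(n-2)$ that fixes $e_i$ and $e_{i'}$. Its value on a highest weight vector is given by (\ref{Pf}) for that subalgebra, with $\lambda_i$ omitted from $\lambda$. For the weight (\ref{w3}) the value is $\epsilon(s)_{m-2}E_0$ if $i=1$. It is $-\epsilon s\,(s)_{m-2}$ if $1<i<m$, and $-s\,(s)_{m-2}$ if $i=m$. In every case this equals $-\epsilon(s)_{m-2}\lambda_i$. By the criterion of section \ref{sec:hw}, $\Sigma^\epsilon$ annihilates $\mathcal S_s^\epsilon$. The same calculation shows that it annihilates $L(t,\dots,t,-\epsilon t)$ for $t=s-1$, where $s$ may now be any complex number.

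Let $K^\epsilon$ be the kernel of $\A\to hs_s^\epsilon$, so that $K=K^+\cap K^-$. Let $I^\epsilon\subset K^\epsilon$ be the ideal generated by $\Sigma^\epsilon$ and $I_{(2,2s+1)}$. We claim that $I^\epsilon=K^\epsilon$.

First, $K\subset I^\epsilon$. By (\ref{K}) this needs proof only for $s=1$. For dual bases of $\g$, the element $\sum_\alpha\xi_\alpha\,q(\partial_{\xi^\alpha}\omega)$ transforms like the Pfaffian and has leading symbol $m\omega$, so it equals $m\Pf$. The Casimir vanishes for $s=1$. Hence $m\Pf=\sum_\alpha\xi_\alpha\Sigma^\epsilon(\xi^\alpha)$ lies in $I^\epsilon$.

Next, $I^++I^-$ contains $\g$, because $(s)_{m-2}\neq0$. So any $f\in K^+$ can be written as
\[
f=\alpha+f^++f^-,\qquad \alpha\in\mathbb C,\quad f^\pm\in I^\pm .
\]
If $s\neq1$, the Casimir is a nonzero constant. Then $I^++I^-=\A$, and we may take $\alpha=0$. If $s=1$, the element $f^-$ acts as $-\alpha$ on $\mathcal S_1^+$ and as zero on $\mathcal S_1^-$, so its image in $hs_1$ is central. By (e) and (\ref{K}) the centre of $hs_1$ consists of the constants, and again $\alpha=0$. In both cases $f^-\in K^+\cap K^-=K\subset I^+$. This proves that $K^+=I^+$, and a reflection gives $K^-=I^-$.

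{\it For even $d$ and $s>0$, the deformed Joseph ideal that annihilates $\mathcal S^\epsilon_s$ is generated by}
\begin{equation}
Q_{AB}\ \ (\nu=\nu_s),\qquad \Sigma^\epsilon(\xi),\qquad Y(f)^{2s+1}, \label{gens}
\end{equation}
{\it where the last family is absent for $d=4$.}

The proof also gives the decomposition of the chiral algebra. For $s\neq1$ we have $hs_s\cong hs_s^+\oplus hs_s^-$. For $s=1$ we have $hs_1=\mathbb C\oplus I^+/K\oplus I^-/K$, and so $hs_1^\pm=\mathbb C\oplus I^\mp/K$. In either case, as a $\g$ module, $hs_s^+\oplus hs_s^-$ is the sum of all admissible $[\hat\mu]$ with $\mu_2\leq2s$. This set of diagrams is closed under taking associates, and the two summands are mirror images. By (e), $hs_s^\epsilon$ is multiplicity free. For each $\mu$ with $\mu_2\leq2s$ it contains $[\hat\mu]$ if $2\mu'_1<m$, and one chiral half of $[\hat\mu]$ if $2\mu_1'=m$.

We now show that for $d\geq6$ the last relation in (\ref{gens}) is needed. Let $J\subset\A$ be the ideal generated by $\Sigma^\epsilon$, so that $K^\epsilon=J+I_{(2,2s+1)}$. A diagram and its associate differ only in the first column. Hence $I_{(2,2s+1)}$ is a sum of entire $\g$ isotypic components of $\A$, and the projection that removes these components preserves $J$. Each of their diagrams has $|\mu|\geq4s+2$. It follows that every element of $K^\epsilon$ of degree at most $4s+1$ lies in $J$.

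It remains to see that $J\neq K^\epsilon$. Let $M_t$ be the generalized Verma module induced from the character $(t,\dots,t,-\epsilon t)$ of the parabolic subalgebra with Levi factor $\mathfrak{gl}(m)$. It is free of rank one over the polynomial ring $\U(\Lambda^2W)$, where $W\subset V$ is a maximal null subspace, and $\g$ acts by operators that depend polynomially on $t$. For $t$ outside a countable set it is irreducible \cite{Jantzen}, and is then annihilated by $Q$ and $\Sigma^\epsilon$ with $s=t+1$. By polynomiality this holds for all $t$. But for $f_1,\dots,f_4\in W$ no power of $Y(f)$ annihilates $M_t$. So $Y(f)^{2s+1}\notin J$.

{\it For even $d\geq6$ and $s>0$, the deformed Joseph ideal is not generated by its elements of degree less than $4s+2$.} For example, the spinor algebra needs a quartic relation in these dimensions, although quadratic relations define it for all odd $d$.

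\subsection{Correspondence with massless conformal fields}

Let $d\geq5$. Consider, for any $\nu$, an infinite dimensional quotient $\A_\nu/I$ with $I$ parity invariant. Assume that the third rows of the diagrams $\hat\mu$ occurring in it have bounded length.

For odd $d$, the set $\Lambda_k$ is infinite with bounded $\mu_2$ only if $k=1$ or $k=m-1$.

For even $d$, the ideal $I$ contains $\A^{(k,k)}$ for large $k$. By (\ref{gen}) there must be a zero in the first two rows. On these rows $c\geq-2$, so $c+\kappa>0$. Since $\Phi=4\nu+\kappa^2-(c+\kappa)^2$, all the zeros in these rows have the same value of $c$. Writing it as $2s-2$ gives $\nu=\nu_s$ with $s\in\frac12\mathbb Z_{\geq0}$, and $I\supset I_{(2,2s+1)}$. Suppose $I$ contained a further component, other than the Pfaffian at $s=1$. Then (\ref{gen}) would bound $\mu_1$, and the quotient would be finite dimensional.

{\it For $d\geq5$, the infinite dimensional parity invariant quotients of the algebras $\A_\nu$ with bounded third row are exactly the algebras $hs_s$ of the massless conformal fields, together with the extension of $hs_1$ by the Pfaffian for even $d$.}

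Finally we compare (\ref{norm}) with the known cases. Let $W_1,W_2$ be antisymmetric matrices of rank two and square zero, and put $F(W)=\frac12W^{AB}F_{AB}$. The powers of $F(W_a)$ lie in the one-row components, for which (\ref{D}) gives
\[
D_{(k)}=\frac{(\frac{d+1}2)_k\,(d-2)_k}{(\kappa-1)_k}.
\]
So in $hs_s$, as a formal power series,
\begin{equation}
\tau\bigl(e^{F(W_1)}e^{F(W_2)}\bigr)={}_3F_2\Bigl(2-2s,\ 2s+d-2,\ \tfrac d2-1;\ d-2,\ \tfrac{d+1}2;\ -\tfrac18\tr W_1W_2\Bigr).
\end{equation}
For $s=0$ this is equation (1.5) of \cite{JM}. For $d=4$ it is the series (1.3) of that paper for $\mathfrak{sl}(4)$, with their parameter $\lambda$ equal to the helicity. Formula (\ref{norm}) extends both results to every dimension, every spin and every mixed-symmetry generator.

\end{document}
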